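# 2-randomness and incompressibility in elementary arithmetic, and the first-order strength of 2-randoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nies and Shafer proved in $\mathsf{RCA}_0$ that a set is 2-random if and only if it is infinitely often $C$-incompressible. We prove this in elementary arithmetic, without $\Sigma_1$-induction, collection or comprehension. In the same theory we prove the prefix-free characterization of 2-randomness and the quantitative forms of both characterizations. We then show that the first-order part of the corresponding existence principle is incomparable with Kaye's generalized pigeonhole principle for $\Sigma_2$ maps. This answers a question of Wang and shows that the known upper and lower bounds on that first-order part are both strict.

## 1. Introduction

### Previous results

Miller [M1] and Nies, Stephan and Terwijn [NST] proved that $X$ is 2-random iff $C(X{\restriction}n)\ge n-O(1)$ infinitely often. Miller [M2] proved that this is also equivalent to $K(X{\restriction}n)\ge n+K(n)-O(1)$ infinitely often. Quantitative versions are due to Miller for $C$ and to Bauwens for $K$; see [B].

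Nies and Shafer [NS] asked which axioms such theorems need. Their main theorem is that $\mathsf{RCA}_0$ proves the qualitative characterization by $C$. I know of no proof in a weaker theory, and of no earlier proof of the other characterizations in $\mathsf{RCA}_0$.

Let 2-RAN say that for every $Z$ some set is 2-random relative to $Z$. In [NS] it is called 2-MLR, and its incompressibility form is called $C$-INC. Consider the following principles about $\Sigma_2$-definable maps, with number parameters allowed. A number $x$ is identified with $[0,x)$.

- $\mathrm{WPHP}(\Sigma_2)$: for no $x>0$ is there an injection $2x\to x$.
- $\mathrm{GPHP}(\Sigma_2)$: for every $x$ there is $y$ with no injection $y\to x$.
- $\mathrm{CARD}(\Sigma_2)$: no injection defined on all numbers has bounded range.

Over $\mathrm I\Sigma_1$ there are strict implications [BCWWY, W]
$$\mathrm B\Sigma_2\Rightarrow\mathrm{WPHP}(\Sigma_2)\Rightarrow\mathrm{GPHP}(\Sigma_2)\Rightarrow\mathrm{CARD}(\Sigma_2).$$
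Conidis and Slaman [CS] showed that $\mathsf{RCA}_0+$ 2-RAN proves $\mathrm{CARD}(\Sigma_2)$. By work of Slaman and Haken [H], it does not prove $\mathrm B\Sigma_2$. The best upper bound, due to Belanger, Chong, Wang, Wong and Yang [BCWWY], is that its first-order consequences follow from $\mathrm I\Sigma_1+\mathrm{WPHP}(\Sigma_2)$. Wang [W, §7] asked whether it proves $\mathrm{GPHP}(\Sigma_2)$.

### New results

Let $\mathsf{EA}$ be two-sorted elementary arithmetic. Its axioms are $\mathrm{PA}^-$, the recursion equations for $2^x$, and induction for bounded formulas with exponentiation and set parameters. Adding $\Delta^0_1$-comprehension gives $\mathsf{RCA}_0^*$, and adding $\mathrm I\Sigma^0_1$ to that gives $\mathsf{RCA}_0$. Both steps are strict.

Complexities and tests are relative to an oracle $Z$, usually omitted. A *limit test* is a $Z$-computable sequence of functions $g_s:2^s\to\mathbb Q^{\ge0}$, each of mean at most 1. Here $2^s$ is the set of strings of length $s$. Put $g_s(X)=g_s(X{\restriction}s)$. For a natural number $b$, define

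- $\mathbf C_b(X)$: $\;C(X{\restriction}n)\le n-b$ for all sufficiently large $n$;
- $\mathbf K_b(X)$: $\;K(X{\restriction}n)\le K(n)+n-b$ for all sufficiently large $n$.

**Theorem A.** *There is a sequence $u=(u_s^Z)$, uniformly elementary in $Z$, such that $\mathsf{EA}$ proves, for every $Z$, that $u$ is a limit test and that the following hold.*

*(a) For every limit test $g$ there is $c$ such that, for all $X$ and $b$: if $g_s(X)\ge2^{b+c}$ for all large $s$, then $\mathbf C_b(X)$ and $\mathbf K_b(X)$.*

*(b) There is $c$ such that, for all $X$ and $b$: if $\mathbf C_{b+c}(X)$ or $\mathbf K_{b+c}(X)$, then $u_s(X)\ge2^b$ for all large $s$. If $\mathrm I\Sigma_1(Z)$ holds, $c$ can be taken to be a fixed standard number.*

*(c) For every $X$, the following are equivalent:*

1. *$X$ is 2-random relative to $Z$;*
2. *$\exists b\,\exists^\infty n\;\;C(X{\restriction}n)>n-b$;*
3. *$\exists b\,\exists^\infty n\;\;K(X{\restriction}n)>K(n)+n-b$;*
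4. *$\exists b\,\exists^\infty s\;\;u_s(X)<2^b$.*

The theorem of Nies and Shafer is the equivalence of 1 and 2 over $\mathsf{RCA}_0$.

**Theorem B.** *The first-order part of $\mathsf{RCA}_0+$ 2-RAN is incomparable with $\mathrm I\Sigma_1+\mathrm{GPHP}(\Sigma_2)$. That is:*

*(i) $\mathsf{RCA}_0+$ 2-RAN does not prove $\mathrm{GPHP}(\Sigma_2)$;*

*(ii) it proves a first-order sentence that $\mathrm I\Sigma_1+\mathrm{GPHP}(\Sigma_2)$ does not prove.*

So this first-order part lies strictly between $\mathrm I\Sigma_1+\mathrm{CARD}(\Sigma_2)$ and $\mathrm I\Sigma_1+\mathrm{WPHP}(\Sigma_2)$. We do not axiomatize it. It also follows that 2-RAN is strictly weaker than the principle $2\text{-}\mathsf{WWKL}_0(1/2)$, which implies both 2-RAN and $\mathrm{WPHP}(\Sigma_2)$ [BCWWY].

**Sources of the methods.** Describing $0'$-effective objects by lower limits follows [BMSV]. The construction in §3.2 adapts Bauwens's threshold construction [B, §§2–3]. We feed its thresholds back in as weights, which gives one elementary recursion that handles both $C$ and $K$. Its verification uses $\Sigma_1$-induction. The further point is that when $\Sigma_1$-induction fails, a Martin-Löf test already suffices. We do not use the covering lemma of [NS]. The cofinal extensions in §§5–7 are the ultrapowers of Paris [P], as used in [BCWWY, W].

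## 2. Conventions

Sections 2 and 3 take place in $\mathsf{EA}$. This theory codes every initial segment $X{\restriction}n$, and it supports finite counting and bounded recursion with elementary functions.

A sequence $(a_s)$ of finite objects is *$Z$-computable* if some program with oracle $Z$ outputs $(a_0,\dots,a_s)$ on each input $s$.

A *$\Sigma_2$-test* is a family of binary trees $T_{k,i}$, given by the $Z$-computable sequence of finite tables $(T_{k,i}\cap2^{\le s})_{k,i\le s}$, such that
$$\forall k\,\forall i\,\exists s\quad\Big|\bigcup_{j\le i}T_{k,j}\cap2^s\Big|\le2^{s-k}.$$
It *captures* $X$ if for every $k$ there is $i$ with $X\in[T_{k,i}]$. A set is *2-random relative to $Z$* if no such test captures it. In $\mathsf{RCA}_0^*$, which proves $\Sigma^0_1$-collection, this is equivalent to the definition in [ADR, NS].

We use the usual universal plain machine $V$ and prefix-free machine $U$, which simulate the $e$th machine of their kind on inputs $0^e1p$. The formulas $C(\sigma)\le j$ and $K(\sigma)\le j$ assert that a description of length at most $j$ exists.

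Shortest descriptions need not exist in $\mathsf{EA}$. We therefore read $K(\sigma)\le K(n)+r$ as
$$\forall j\,\big(K(n)\le j\to K(\sigma)\le j+r\big),$$
and $>$ as the negation of $\le$. Under $\mathrm I\Sigma_1(Z)$ these have their usual meanings.

Stage $s$ considers programs of length at most $s$, run for $s$ steps with oracle $Z{\restriction}s$. This defines $C_s$ and
$$m_s(\sigma)=\sum\{2^{-|p|}:U(p)=\sigma\text{ by stage }s\}.$$
The finite Kraft inequality gives $\sum_\sigma m_s(\sigma)\le1$.

We also use *interval coding*. Given positive rationals $a_0,a_1,\dots$ with partial sums at most 1, place consecutive half-open intervals of these lengths in $[0,1)$. In each, choose the leftmost dyadic subinterval of greatest length. This gives pairwise incomparable strings $p_i$ with $2^{-|p_i|}\ge a_i/4$, and $p_i$ is elementary in $a_0,\dots,a_i$.

**Lemma 1.** *$X$ is not 2-random relative to $Z$ iff $g_s(X)\to\infty$ for some limit test $g$.*

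*Proof.* Suppose $(T_{k,i})$ captures $X$. For $k\le s$, consider the nested sets $\bigcup_{j<i}T_{k,j}\cap2^s$ for $i\le s$. Let $A_{k,s}$ be the largest of them with at most $2^{s-k}$ elements. The density of the levels of a tree is nonincreasing. Hence, for each $k$, we have $X{\restriction}s\in A_{k,s}$ for all large $s$. Take
$$g_s=\sum_{1\le k\le s/2}2^k\,\mathbf 1_{A_{2k,s}}.$$

Conversely, given $g$, let
$$T_{k,i}=\{\sigma: g_s(\sigma{\restriction}s)\ge2^k\text{ whenever }i\le s\le|\sigma|\}.$$
These trees increase with $i$, and $|T_{k,i}\cap2^i|\le2^{i-k}$ by Markov's inequality. They capture every $X$ with $g_s(X)\to\infty$. ∎

## 3. Proof of Theorem A

### 3.1. Part (a)

Let $S_s=\{\tau\rho:\tau\in2^s,\ 2^{|\rho|}\le g_s(\tau)\}$. Then $|S_s|\le\sum_\tau2g_s(\tau)\le2^{s+1}$. A plain machine can use its inputs of length $s+1$ to name the members of $S_s$. So, for a suitable constant $c$,
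$$g_s(X)\ge2^b\ \Longrightarrow\ C(X{\restriction}(s+b))\le s+c.$$

For each $n$, apply interval coding to the positive numbers among $2^{-n}g_n(\tau)$, $\tau\in2^n$, obtaining codes $p_\tau$. Consider the machine that outputs $\tau$ on input $p\,p_\tau$ whenever $U(p)=|\tau|$. It is prefix-free. After increasing $c$, we get
$$g_n(X)\ge2^b\ \Longrightarrow\ K(X{\restriction}n)\le K(n)+n-b+c.$$
Replacing $b$ by $b+c$ in both implications proves (a).

### 3.2. The test $u$

We put $u_s=(v_s+w_s)/2$ for two limit tests $v$ and $w$. The first is
$$v_s(\sigma)=\sum_{n\le s}2^n m_s(\sigma{\restriction}n).$$
Its mean is at most 1, and $v_s(X)$ is nondecreasing in $s$.

To define $w$, let $\Omega_s=2^s\times\{0,\dots,s\}$ and give the point $(\sigma,b)$ weight $2^{b-s}$. Write $\nu$ for this measure and $\int$ for the weighted sum. A function on $\Omega_s$ is also regarded as a function on $\Omega_{s+1}$, by truncating $\sigma$ and assigning the value 0 when $b=s+1$. This preserves its integral.

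We shall define positive rationals $d_0,d_1,\dots$ and nonnegative functions $R_s$ on $\Omega_s$. Once $d_n$ is known and $s>n$, let $E_{n,s}$ consist of the points $(\sigma,b)\in\Omega_s$ satisfying at least one of
$$n+b\le s\ \text{ and }\ C_s(\sigma{\restriction}(n+b))\le n,\tag{E1}$$
$$2^n m_s(\sigma{\restriction}n)\ge2^b d_n.\tag{E2}$$
Put
$$D_s=\sum_{n<s}d_n,\qquad F_s=\sum_{n<s}d_n\mathbf 1_{E_{n,s}}.$$
The sets $E_{n,s}$ increase with $s$, so $F_{s+1}\ge F_s$.

Start with $R_0=0$. Given $R_s$ and $d_0,\dots,d_{s-1}$, define
$$\begin{aligned}
q_s&=\min\{q\ge0:\nu\{R_s>q\}\le4\},\\
d_s&=q_s+2^{-s-1},\\
R_{s+1}&=\max(R_s-q_s,0)+F_{s+1}-F_s.
\end{aligned}$$
The number $q_s$ is either 0 or a value of $R_s$. Inductively, the values of $R_s$ are multiples of $2^{-s}$, and $R_s\le F_s\le D_s$. Hence $D_{s+1}\le2D_s+1$. So this is a bounded elementary recursion, available in $\mathsf{EA}$.

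Define
$$w_s(\sigma)=\tfrac14\sum\{2^b:b\le s,\ R_s(\sigma,b)>q_s\}.$$
Its mean is $\frac14\nu\{R_s>q_s\}\le1$.

**Lemma 2.** *For all $s$, $D_s\le3$. Moreover, there is a standard $c_1$ such that for every $n$ there is $j$ with $K(n)\le j$ and $d_n\le2^{c_1-j}$.*

*Proof.* Fewer than $2^{n+1}$ strings $\tau$ satisfy $C_s(\tau)\le n$. Such a string of length $n+b$ contributes weight $2^b2^{-(n+b)}=2^{-n}$ to (E1). So the points satisfying (E1) have total weight at most 2.

For $\tau\in2^n$, the sum of those numbers $2^bd_n$ that are at most $2^nm_s(\tau)$ is at most $2^{n+1}m_s(\tau)$. So $d_n$ times the weight of the points satisfying (E2) is at most $2\sum_{\tau\in2^n}m_s(\tau)$. Summing over $n<s$ gives
$$\int F_s\le2D_s+2.$$

If $q_s>0$, its minimality gives $\nu\{R_s\ge q_s\}>4$. Thus in all cases $\int\max(R_s-q_s,0)\le\int R_s-4q_s$. By bounded induction,
$$0\le\int R_s\le\int F_s-4\sum_{n<s}q_n\le2D_s+2-4(D_s-1).$$
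Hence $D_s\le3$.

Interval coding of the numbers $d_n/4$ gives incomparable strings $p_n$ with $2^{-|p_n|}\ge d_n/16$. The prefix-free machine $p_n\mapsto n$ has a standard index. This proves the second assertion. ∎

### 3.3. Part (b)

Consider the following statement.

> **(S)** For every $a$ there is $s$ such that every halting computation $\Phi_e^Z(x)$ with $e,x<a$ halts within $s$ steps.

Under (S), every $\Sigma_1(Z)$ predicate has a bounded definition on each bounded interval, with a common bound on witnesses. So (S) implies both $\mathrm I\Sigma_1(Z)$ and $\mathrm B\Sigma_1(Z)$. It is the strong $\Sigma_1(Z)$-collection principle, which also follows from $\mathrm I\Sigma_1(Z)$ [HP, §I.2].

**Case 1: (S) holds.** Suppose $\mathbf C_b(X)$ or $\mathbf K_{b+c_1}(X)$. Then there is $N$ such that
$$\forall n\ge N\ \exists s\quad(X{\restriction}s,b)\in E_{n,s}.\tag{1}$$
Under $\mathbf C_b(X)$ this follows from (E1). Under $\mathbf K_{b+c_1}(X)$, let $n$ be large and take $j$ from Lemma 2. Then $K(X{\restriction}n)\le j+n-b-c_1$, so for large $s$,
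$$2^nm_s(X{\restriction}n)\ge2^{b+c_1-j}\ge2^bd_n.$$
This is (E2).

Put $\varepsilon=2^{-N-1}$. By $\mathrm I\Sigma_1(Z)$ and Lemma 2, there is a largest integer $r$ such that $D_t\ge r\varepsilon$ for some $t$. Choose such a $t$ with $t>N$. Then
$$D_s-D_t<\varepsilon\quad\text{for all }s.\tag{2}$$

For $N\le n<t$, condition (1) depends on $X$ only through the coded string $X{\restriction}(t+b)$. So $\mathrm B\Sigma_1(Z)$ gives $s_0\ge t+b$ with $(X{\restriction}s_0,b)\in E_{n,s_0}$ for all these $n$. No collection relative to $X$ is needed.

Let $s\ge s_0$, and let $\tau\in2^s$ extend $X{\restriction}s_0$. At the point $(\tau,b)$ we have $F_s-F_N\ge D_t-D_N$. Summing the inequalities $R_{n+1}\ge R_n-q_n+F_{n+1}-F_n$ for $N\le n<s$, we obtain at that point
$$\begin{aligned}
R_s-q_s&\ge F_s-F_N-\sum_{N\le n\le s}q_n\\
&\ge(D_t-D_N)-(D_{s+1}-D_N-\varepsilon)>0.
\end{aligned}$$
The second inequality uses $q_N=d_N-\varepsilon$, and the last uses (2). Therefore
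$$w_s(\tau)\ge2^{b-2}\quad\text{for all }s\ge s_0\text{ and all }\tau\in2^s\text{ extending }X{\restriction}s_0.\tag{3}$$
So (b) holds with $c=c_1+3$.

**Case 2: (S) fails.** Fix $a$ such that the running times of the halting computations $\Phi_e^Z(x)$ with $e,x<a$ are unbounded. Call these running times *special*. There is $c_2=2a+O(1)$ such that, for every special $n$ and every string $\sigma$,
$$K(n)\le c_2,\qquad C(\sigma)\le n\ \Rightarrow\ K(\sigma)\le n+c_2.\tag{4}$$
For the first assertion, a prefix-free machine reads $0^e10^x1$ and outputs the running time $n$ of $\Phi^Z_e(x)$. For the second, another machine finds $n$ in the same way, reads exactly $n+1$ further bits, parses them as $0^i1p$, and outputs $V(p)$.

If $\mathbf C_b(X)$ holds, then $K(X{\restriction}(n+b))\le n+c_2$ for a sufficiently large special $n$. If $\mathbf K_b(X)$ holds, then $K(X{\restriction}n)\le n-b+c_2$ for a sufficiently large special $n$. Either way,
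$$v_s(X)\ge2^{b-c_2}\quad\text{for all large }s.\tag{5}$$
So (b) holds with $c=c_2+1$.

### 3.4. Part (c)

If condition 1 fails, Lemma 1 and (a) show that 2 and 3 fail. If either 2 or 3 fails, (b) shows that 4 fails. If 4 fails, Lemma 1 shows that 1 fails. This proves Theorem A. ∎

## 4. Consequences of Theorem A

**Corollary 3.**

*(i) $\mathsf{RCA}_0^*$ proves: if $\mathrm I\Sigma_1(Z)$ fails, then every set that is Martin-Löf random relative to $Z$ is 2-random relative to $Z$.*

*(ii) $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$ proves 2-RAN.*

*(iii) For each standard $n\ge1$, $\mathsf{RCA}_0+\mathrm I\Sigma^0_n$ proves Theorem A with the definable oracle $Z^{(n)}$ in place of $Z$.*

*Proof.* (i) We are in Case 2. If $X$ is not 2-random, then $v_s(X)$ is unbounded by (5). So the Martin-Löf test with components $\{Y:\exists s\ v_s(Y)>2^k\}$ captures $X$.

(ii) By joining the given oracle with another set, we may assume that $\mathrm I\Sigma_1(Z)$ fails. The set $\{\sigma:v_{|\sigma|}(\sigma)\le1\}$ is a tree with a node on every level. By (5) and Theorem A(c), any path through it is 2-random.

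(iii) Under $\mathrm I\Sigma^0_n$, every initial segment of $Z^{(n)}$ is coded. Hence $\mathsf{EA}$ holds with $Z^{(n)}$ as a set parameter. ∎

The theory in (ii) is consistent [SS], so 2-randoms do exist in models without $\Sigma_1$-induction. By (iii), $\mathsf{RCA}_0$ itself proves the incompressibility characterizations of 3-randomness, understood as 2-randomness relative to $Z'$ in the sense of §2.

**Remark.** Over $\mathsf{RCA}_0$, 2-randomness relative to $Z$ also agrees with Martin-Löf randomness relative to $Z'$. Thus Theorem B holds under either definition.

To see this, present a Martin-Löf test relative to $Z'$ by a $\Pi_1(Z)$ formula $\psi(k,\sigma,t)$. We require that each finite set $\{\sigma\in 2^{\le r}:\exists t\le r\ \psi\}$ generate measure at most $2^{-k}$. To obtain a $\Sigma_2$-test, use for each $(\sigma,t)$ the tree of strings comparable with $\sigma$, cut off when $\psi$ is refuted. The measure condition follows from (S). Conversely, by (3), every set that is not 2-random is captured by the test given by the formula "$w_{|\tau|}(\tau)\ge2^k$ for all $\tau\supseteq\sigma$".

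## 5. Preliminaries on models

We now work in ordinary mathematics. Let $\mathcal N$ be a nonprincipal ultrapower of $\omega$, with all functions and relations on $\omega$ extended to it. By saturation, every decreasing $\omega$-sequence of nonempty $\mathcal N$-finite sets has a common element.

Finite sets, finite functions and cardinalities are those of $\mathcal N$. Such an object "belongs to $M$" if its code does.

A *$\Delta_2$ function* means a standard total $0'$-computable function. Call a nonempty $M\subseteq\mathcal N$ *closed* if it is closed under all $\Delta_2$ functions. Let $\theta(e,a,z)$ be a $\Sigma_2$ formula expressing $\Phi_e^{0'}(a)=z$.

**Lemma 4.** *Let $M$ be closed. Then $M\prec_{\Sigma_1}\mathcal N$ and $M\models\mathrm I\Sigma_1$. In $M$, the formula $\theta$ defines a partial function of $(e,a)$. If $e$ is standard and $f=\Phi_e^{0'}$ is total, then $M\models\theta(e,a,f(a))$ for all $a\in M$.*

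*Proof.* The least solution of a $\Sigma_1$ formula, or 0 if there is none, is a $\Delta_2$ function of the parameters. The Tarski–Vaught argument gives $\Sigma_1$-elementarity. It then follows that $M$ satisfies the $\Sigma_1$ least number principle, and hence $\mathrm I\Sigma_1$.

Functionality of $\theta$ is a true $\Pi_2$ statement, so it holds in $M$. For total $f=\Phi_e^{0'}$, the least witness to $\theta(e,a,f(a))$ is a $\Delta_2$ function of $a$, so it belongs to $M$. ∎

**Lemma 5** ($\mathrm I\Sigma_1$). *Suppose a $\Sigma_2$ partial function maps $[0,x)$ onto a superset of $[0,y)$. Then there is a $\Sigma_2$ injection $y\to x$, defined uniformly from $x$, $y$ and the same parameters.*

*Proof.* Write the graph as $\exists t\,\psi(i,z,t)$ with $\psi\in\Pi_1$. Send $z$ to the first coordinate of the least pair $\langle i,t\rangle$ with $i<x$ and $\psi(i,z,t)$. This pair exists by the $\Pi_1$ least number principle. Its minimality is a $\Sigma_1$ condition by $\mathrm B\Sigma_1$. ∎

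Fix a nonstandard $\gamma\in\mathcal N$, and let
$$H=\{f(\gamma):f\text{ is a }\Delta_2\text{ function}\}.$$
Call $M$ *admissible* if it is countable and closed and contains $H$ as a cofinal subset. The set $H$ is admissible, and so is the union of any increasing $\omega$-chain of admissible sets.

If $M$ is admissible, $P\in M$ is a finite set, and $p\in\mathcal N$ is an element of $P$, put
$$M[p]=\{f(p):f\in M\text{ is a function with domain }P\}.$$
This set contains $M$ and $p$. It is closed, because applying a $\Delta_2$ function pointwise to finite functions is a $\Delta_2$ operation on their codes. Also $f(p)\le\max f\in M$. Hence $M[p]$ is admissible.

## 6. Proof of Theorem B(i)

We first adjoin the initial segments of a random set to $H$. We then adjoin parameters that define injections of longer and longer intervals into $\gamma$.

### 6.1. Adding a random set

For $X\subseteq\omega$, let $X_i$ be its $i$th column and let $Y_i=\bigoplus_{j<i}X_j$.

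**Lemma 6.** *Almost every $X$ has the following properties.*

*(X1) For some $\Delta_2$ function $h$, every halting computation $\Phi_e^X(a)$ with $e,a<n$ halts within $h(n)$ steps.*

*(X2) Each $X_i$ is 2-random relative to $Y_i$.*

*(X3) Let $f,h,L$ be $\Delta_2$ functions such that always $L(n)\ge1$, $f(n,\sigma)\subseteq[0,L(n))$ and $n^2|f(n,\sigma)|\le L(n)$. Then some $\Delta_2$ function $r$ satisfies $r(n)<L(n)$ and $r(n)\notin f(n,X{\restriction}h(n))$ for all large $n$.*

*Proof.* (X1) is the classical argument that almost every set is generalized low. Using $0'$, choose $h(n)$ so that, with probability at least $1-2^{-n}$, none of these $n^2$ computations halts after step $h(n)$. Apply Borel–Cantelli, and change finitely many values of $h$.

(X2) follows from Fubini's theorem.

For (X3), let $r(n)<L(n)$ be the least number minimizing the probability of membership in $f(n,X{\restriction}h(n))$. This is a $\Delta_2$ function. By averaging, that probability is at most $n^{-2}$. Apply Borel–Cantelli to each of the countably many triples $(f,h,L)$. ∎

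Fix such an $X$, and put
$$M_0=\{f(\gamma,X{\restriction}h(\gamma)):f,h\text{ are }\Delta_2\text{ functions}\}.$$
This set is closed: to combine finitely many elements, take the maximum of their functions $h$. Its elements are bounded by the numbers $\max_{|\sigma|=h(\gamma)}f(\gamma,\sigma)\in H$. So $M_0$ is admissible.

**Lemma 7.** *Every admissible $M\supseteq M_0$ is the first-order part of a model of $\mathsf{RCA}_0+$ 2-RAN.*

*Proof.* Since $H$ is cofinal in $M$, we have $X{\restriction}n\in M$ for every $n\in M$.

Consider a $\Sigma_1(X)$ formula $\varphi(z,a)$ over $\omega$. By (X1), an $X$-computation whose length is bounded by a $\Delta_2$ function of $a$ decides whether a solution $z$ exists, and finds one if so. A second use of (X1) decides $\varphi$ for all smaller $z$. So the least solution, or 0 if there is none, has the form $f(a,X{\restriction}h(a))$ for $\Delta_2$ functions $f,h$.

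Thus $M$ is closed under these least-solution functions. As in Lemma 4, $(M,X\cap M)$ is $\Sigma_1$-elementary in $(\mathcal N,X)$ and satisfies $\mathrm I\Sigma_1(X)$.

Let $\mathcal S$ consist of the sets that are $\Delta_1$-definable with parameters in $(M,Y_i\cap M)$ for some standard $i$. Then $(M,\mathcal S)\models\mathsf{RCA}_0$; see [S, Lemma IX.1.8].

By (X2) and Theorem A, for each standard $i$ there is a standard $b_i$ such that
$$\forall m\,\exists s>m\quad u_s^{Y_i}(X_i)<2^{b_i}.$$
This true $\Pi_2(X)$ sentence holds in $(M,X\cap M)$. Now apply Theorem A inside $(M,\mathcal S)$. It shows that $X_i\cap M$ is 2-random relative to $Y_i\cap M$, and hence relative to every set computable from $Y_i\cap M$. So 2-RAN holds. ∎

### 6.2. Adding injections

Call an admissible $M$ *thin* if there is a positive $k\in M$ with the following property:

> If $0<L\in H$, $A\in M$, $A\subseteq[0,L)$ and $k|A|\le L$, then some $r\in H$ with $r<L$ lies outside $A$.

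The model $M_0$ is thin, with $k=\gamma^2$. Indeed, write $A=f(\gamma,X{\restriction}h(\gamma))$ and $L=L(\gamma)$, with the function $L$ positive. Replace $f$ by the empty set wherever it violates the hypotheses of (X3). This does not change $A$, and (X3) supplies the element $r(\gamma)$.

**Lemma 8.** *If $M$ is thin, then so is every extension $M[p]$.*

*Proof.* Let $p\in P\in M$, and let $k$ witness that $M$ is thin. We show that $k|P|$ works for $M[p]$. Suppose $A=f(p)\subseteq[0,L)$ and $k|P||A|\le L$. Put
$$A'=\bigcup\{f(p'):p'\in P,\ f(p')\subseteq[0,L),\ k|P||f(p')|\le L\}.$$
Then $A'\in M$, $A\subseteq A'$ and $k|A'|\le L$. Apply thinness of $M$ to $A'$. ∎

**Lemma 9.** *Let $M$ be thin, and let $y\in H$ be nonstandard. There is an extension $M[p]$, with $p$ a finite function, such that*
$$M[p]\cap[0,y)=M\cap[0,y)\subseteq\{p(r):r\in H\cap\operatorname{dom}p\}.$$

*Proof.* Let $k$ witness thinness, and choose $L\in H$ with $L\ge ky^2$. Let $P\in M$ be the set of all $\mathcal N$-finite functions $L\to y$. Call a set $B\subseteq P$ in $M$ *large* if $|B|\ge y^{-j}|P|$ for some standard $j$. A large $B$ can be refined in two ways.

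*First refinement: for each function $f\in M$ on $P$, the function $\min(f,y)$ is constant on a large subset of $B$, with value in $M$.* It takes at most $y+1\le y^2$ values. Take the least of its most frequent values on $B$. This value and its fibre are computable from $f,B,y$, so they belong to $M$.

*Second refinement: for each $z\in M$ with $z<y$, there is $r\in H$ with $r<L$ such that $\{p\in B:p(r)=z\}$ is large.* Suppose $|B|\ge y^{-j}|P|$, and let
$$A=\big\{r<L:\ |\{p\in B:p(r)=z\}|<y^{-j-3}|P|\big\}\in M.$$
Suppose $|A|\ge y^2$, and fix $y^2$ coordinates in $A$. Count separately the members of $B$ that avoid $z$ on all these coordinates and those that do not. Since $y$ is nonstandard and $j$ is standard,
$$\frac{|B|}{|P|}\le(1-1/y)^{y^2}+y^2y^{-j-3}\le2^{-y}+y^{-j-1}<y^{-j}.$$
This is a contradiction. Hence $k|A|\le L$, and thinness gives the required $r\notin A$.

As $M$ is countable, there is a decreasing $\omega$-sequence of large sets that performs the first refinement for every $f$ and the second for every $z$. Take $p$ in its intersection. The first refinements give the equality in the statement, and the second give the inclusion. ∎

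Choose nonstandard $y_0<y_1<\cdots$ cofinal in $H$. Starting from $M_0$, apply Lemma 9 to $M_i$ and $y_i$ to obtain $M_{i+1}=M_i[p_i]$. Lemma 8 allows the construction to continue. Put $M=\bigcup_iM_i$. By Lemma 7, $M$ is the first-order part of a model of $\mathsf{RCA}_0+$ 2-RAN.

From stage $i$ onwards, no new element below $y_i$ is added. So each $z\in M$ below $y_i$ equals $p_i(\Phi_e^{0'}(\gamma))$ for some standard index $e$ of a total function. By Lemma 4, the formula
$$\exists r\,\big(\theta(e,\gamma,r)\wedge r\in\operatorname{dom}p_i\wedge p_i(r)=z\big)$$
defines in $M$ a $\Sigma_2$ partial function of $e$ that maps $[0,\gamma)$ onto $[0,y_i)$.

Lemma 5 gives a $\Sigma_2$ injection $y_i\to\gamma$ in $M$, using only number parameters. Since the $y_i$ are cofinal, $\mathrm{GPHP}(\Sigma_2)$ fails at $x=\gamma$. ∎

## 7. Proof of Theorem B(ii)

### 7.1. A first-order consequence

**Proposition 10.** *For each first-order $\Sigma_2$ formula $\varphi(n,z,v)$, $\mathsf{RCA}_0+$ 2-RAN proves:*

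> *For all sufficiently large $n$, $\varphi(n,\cdot,\cdot)$ does not define an injection $2^{2n}\to2^n$.*

*Proof.* Write $\varphi$ as $\exists t\,\forall r\,\delta(n,z,v,t,r)$ with $\delta$ bounded. Identify numbers $z<2^{2n}$ with strings of length $2n$.

Define $A_{n,s}$ as follows. For each $v<2^n$, find the least pair $\langle z,t\rangle\le s$ such that $z<2^{2n}$ and $\forall r\le s\ \delta(n,z,v,t,r)$. If there is one, put $z$ into $A_{n,s}$. Then $|A_{n,s}|\le2^n$, so
$$g_s(\sigma)=\sum_{1\le n\le s/2}\frac n2\,\mathbf 1_{A_{n,s}}(\sigma{\restriction}2n)$$
is a limit test.

Suppose $\varphi(n,\cdot,\cdot)$ defines an injection, and let $v$ be the image of $z$. There is a least pair $\langle z',t\rangle$ with $z'<2^{2n}$ and $\forall r\,\delta(n,z',v,t,r)$. Injectivity gives $z'=z$. By $\mathrm B\Sigma_1$, all smaller candidates are refuted by some stage. So $z\in A_{n,s}$ for all large $s$.

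If there were arbitrarily large such $n$, then $g_s(X)\to\infty$ for every $X$. By Lemma 1, no set would be 2-random. ∎

### 7.2. A model of GPHP in which it fails

Choose $x_0=\gamma<x_1<\cdots$ cofinal in $H$ such that $x_{j+1}\notin I_j$, where
$$I_j=\{z\in\mathcal N:z<\exp_m(x_j)\text{ for some standard }m\}.$$
Here $\exp_m$ is the $m$-fold iterate of $x\mapsto2^x$. The choice is possible because $x\mapsto\exp_x(x)$ is computable.

The next lemma is a variant of [BCWWY, Lemma 5.3].

**Lemma 11.** *Let $M$ be admissible, let $\ell\ge1$, and let $\varphi(z,v)$ be $\Sigma_2$ with parameters in $M$. There is $q\in P=[0,x_\ell)$ such that:*

- *$M[q]\cap I_{\ell-1}=M\cap I_{\ell-1}$;*
- *$\varphi$ does not define an injection $x_\ell\to x_{\ell-1}$ in any admissible $M'\supseteq M[q]$.*

*Proof.* Now call a set $B\subseteq P$ in $M$ large if $|B|\notin I_{\ell-1}$. The initial segment $I_{\ell-1}$ is closed under addition and multiplication. So, for each function $f\in M$ on $P$ and each $y=\exp_m(x_{\ell-1})$ with $m$ standard, every large set has a large subset on which $\min(f,y)$ is constant with value in $M$.

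Write $\varphi$ as $\exists t\,\psi(z,v,t)$ with $\psi\in\Pi_1$. For $a\in H$, form a set $W_a$ in $\mathcal N$ as follows. For each $v<x_{\ell-1}$, include the least $z<x_\ell$ with $\exists t<a\ \psi(z,v,t)$, if there is one. This is a $\Delta_2$ operation, so $W_a\in M$. Also $|W_a|\le x_{\ell-1}$, so removing $W_a$ preserves largeness.

Perform all these countably many refinements along a decreasing sequence of large sets, and take $q$ in the intersection. The first assertion follows, and $q\notin W_a$ for every $a\in H$.

Suppose $\varphi$ defines an injection $x_\ell\to x_{\ell-1}$ in $M'$. Then $\psi(q,v,t)$ holds for some $v,t\in M'$ with $v<x_{\ell-1}$. Choose $a\in H$ above $t$. The least $z<x_\ell$ in $\mathcal N$ with $\exists t'<a\ \psi(z,v,t')$ belongs to $M'$, together with a witness $t'$, because $M'$ is closed. Injectivity gives $z=q$. Thus $q\in W_a$, a contradiction. ∎

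Build a new chain, starting with $M_0=H$ and putting $M_{i+1}=M_i[q_i]$ by Lemma 11. By the usual bookkeeping, treat every pair $(\varphi,\ell)$ whose parameters occur in the chain. The union $M$ is admissible, and it satisfies $\mathrm I\Sigma_1+\mathrm{GPHP}(\Sigma_2)$.

Fix $j$. Let $G_j$ be the closure of $M\cap[0,x_j]$ under $\Delta_2$ functions. We show by induction on $i$ that
$$M_i\cap I_j\subseteq G_j.$$
This holds for $M_0=H$, since $\gamma\le x_j$. Suppose stage $i$ uses the index $\ell$.

- If $\ell>j$, that stage adds no element of $I_j$.
- If $\ell\le j$, let $z=f(q_i)\in I_j$ with $f\in M_i$. Choose $y=\exp_m(x_j)>z$ with $m$ standard. The function $f'=\min(f,y)$ maps $[0,x_\ell)$ into $[0,y]$, so its code lies in $M_i\cap I_j\subseteq G_j$. Also $q_i<x_j$, so $q_i\in G_j$. Hence $z=f'(q_i)\in G_j$.

Now put $n=x_j$. Every $z\in M$ below $2^{2n}$ belongs to $I_j$, and hence to $G_j$. So $z=\Phi_e^{0'}(a)$, where $e$ is a standard index of a total function and $a\in M$ codes a tuple of standard length with entries at most $n$. With iterated Cantor pairing, $\langle e,a\rangle$ is bounded by a standard power of $n$. In particular it is less than $2^n$.

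Thus, in $M$, the parameter-free $\Sigma_2$ partial function $\langle e,a\rangle\mapsto\Phi_e^{0'}(a)$ maps $[0,2^n)$ onto a superset of $[0,2^{2n})$. By Lemma 5, a single parameter-free $\Sigma_2$ formula $\varphi(n,\cdot,\cdot)$ defines an injection $2^{2n}\to2^n$ for every $n=x_j$.

The $x_j$ are cofinal in $M$. So the corresponding sentence of Proposition 10 fails in a model of $\mathrm I\Sigma_1+\mathrm{GPHP}(\Sigma_2)$. ∎
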